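\documentclass[12pt, draftclsnofoot, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sinr}{{\rm SINR}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\TR}{T_{\mathrm{FR}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal Frequency Plans for Strict Fractional Frequency Reuse in Poisson Cellular Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Strict fractional frequency reuse (FFR) protects cell-edge users by serving them on one of $\Delta$ reserved sub-bands. The coverage formula of Novlan, Ganti, Ghosh and Andrews for Poisson networks assumes that base stations choose these sub-bands independently, and the outage due to interference then decays as $1/\Delta$. This paper removes the independence assumption. We extend the formula to a family of coordinated frequency plans, for which the outage decays as $\Delta^{-\alpha/2}$, where $\alpha>2$ is the path loss exponent. No stationary plan does better in order. We then identify the limiting constant of the best plan as a minimal weighted Riesz energy. This energy is evaluated exactly for all sufficiently large $\alpha$, and to within $2.1\%$ for $\alpha=4$. One consequence is that a single hexagonal reuse pattern is strictly suboptimal. It is better to sort the cells by their exposure to interference and give each class its own hexagonal pattern.
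\end{abstract}

\section{Introduction}
In an OFDMA downlink, the users who suffer most from interference are those almost as close to a neighboring base station (BS) as to their own. Operators protect them by keeping nearby cells on different frequencies. The Poisson point process (PPP) model of BS locations gives tractable coverage expressions \cite{ABG}, but they rely on each BS choosing its frequency at random. Such expressions describe a network without frequency planning. Here we ask how much planning can achieve in the same network.

\subsection{Fractional Frequency Reuse and Frequency Plans}
Under Strict FFR all cells share one band, and each cell also holds one of $\Delta$ edge sub-bands. A user whose $\sinr$ on the shared band is below a threshold $\TR$ is moved to the edge sub-band of its cell. A \emph{frequency plan} is the rule that assigns edge sub-bands to BSs. We call the plan with independent uniform choices \emph{random reuse}.

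\subsection{Related Work and Contributions}
Novlan et al. \cite[Theorem 1]{NGGA} found the edge user coverage probability under random reuse and later extended it to multi-tier networks \cite{NGGA2}. Simulations in \cite{ABG,NGGA} indicate that planned reuse performs better. Subsequent analyses introduce coordination in several ways. In \cite{ZH,ESAW} the strongest interferers of the typical user are removed from its sub-band, so the coordination is centered on that user. In \cite{AH} the PPP is replaced by a union of hard-core processes, and \cite{PLH} uses graph coloring to schedule cooperating pairs of BSs. Optimal assignments for linear arrays are bounded in \cite{BT}. We know of no earlier result giving the order, or the constant, of the best outage over all plans on a Poisson network.

This paper makes three contributions.
\begin{itemize}
\item Theorem \ref{thm:pattern} gives the exact edge coverage for a family of coordinated plans. It contains \cite[Theorem 1]{NGGA} as a limiting case.
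\item Theorem \ref{thm:limit} gives the exact asymptotics of the best outage over all plans, for every $\alpha>2$ and every noise level. Without noise, Theorem \ref{thm:finite} gives its order uniformly in $\Delta$ and the $\sinr$ target.
\item Theorem \ref{thm:constant} evaluates the limiting constant, exactly for large $\alpha$ and within explicit factors for all $\alpha$.
\end{itemize}

The last result rests on a new inequality for Riesz potentials. The unweighted Riesz energy was bounded by linear programming in \cite{CK,HMS}, and the recent preprint \cite{OAI} shows that the triangular lattice minimizes it. That result does not settle our problem, and we do not use it, because Poisson cells are unequal and a plan can favor the vulnerable ones. We adapt the linear programming method to points that carry different length scales. For large $\alpha$ we build on Fejes T\'oth's theorem on Minkowski arrangements of discs \cite{FT} (see also \cite{PW}) and on Theil's treatment of long-range interactions \cite{Theil}.

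\section{System Model}
We use the model of \cite{NGGA}. The BSs form a PPP $\Phi$ in the plane and transmit with equal power. We normalize the density, the power and the mean fading to one, which only rescales the noise power $\sigma^2\ge0$. Throughout, $\alpha>2$ and
\[ s=\alpha/2,\qquad p=1+s. \]
The typical user is at the origin and is served by the nearest BS $x$, at distance $r$.

A \emph{plan} is a random map $c:\Phi\to\{1,\dots,\Delta\}$ such that $(\Phi,c)$ is stationary and independent of the fading. It may depend on the entire network. Write $z\sim x$ if $z\ne x$ and $c(z)=c(x)$. The $\sinr$s on the shared band and the edge sub-band are
\[
\sinr_0=\frac{g_xr^{-\alpha}}{\sigma^2+\sum_{z\ne x}g_z|z|^{-\alpha}},\qquad
\sinr_{\rm e}=\frac{\hat g_xr^{-\alpha}}{\sigma^2+\sum_{z\sim x}\hat g_z|z|^{-\alpha}},
\]
where all $g_z,\hat g_z$ are i.i.d. exponential. For $T,\TR>0$ let
\[ p_{\rm e}=\PP(\sinr_0<\TR),\qquad \bar F_c(T)=\PP(\sinr_{\rm e}>T\mid \sinr_0<\TR). \]
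Put $a_S(z)=(1+Sr^\alpha|z|^{-\alpha})^{-1}$. Averaging over the fading gives
\begin{equation}\label{eq:basic}
p_{\rm e}\bar F_c(T)=\E\Big[h\prod_{z\sim x}a_T(z)\Big],\qquad
h=e^{-T\sigma^2r^\alpha}\Big(1-e^{-\TR\sigma^2r^\alpha}\prod_{z\ne x}a_{\TR}(z)\Big).
\end{equation}
Without edge-band interference the coverage would be $\E[h]/p_{\rm e}$. The \emph{interference outage} of a plan, and its optimal value, are
\[ \eps_c=\E[h]/p_{\rm e}-\bar F_c(T),\qquad \eps^*_\Delta=\inf_c\eps_c . \]
When $\sigma^2=0$, we simply have $\eps_c=1-\bar F_c(T)$.

Let $\E^0$ denote Palm expectation, under which there is a BS at the origin with Voronoi cell $V$. We use the inversion formula $\E[f]=\E^0\int_Vf(u)\dd u$, where $f(u)$ is the quantity $f$ computed for a user at $u$. The \emph{weight} of the typical cell is
\[ W=\int_V|u|^\alpha h(u)\dd u . \]
It measures how sensitive the cell's edge users are to interference, and it does not depend on the plan. We have $W>0$ and $\E^0W=\E[r^\alpha h]<\infty$.

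Finally, the \emph{potential} of a point $x$ in a configuration $X$ is $U_x=\sum_{y\in X\setminus\{x\}}|x-y|^{-\alpha}$. We write $\zeta_\alpha$ for the potential in the triangular lattice of density one.

\section{Coverage Probability}

\subsection{Pattern Plans}
Fix a lattice $\Lambda$ and positive integers $k,n$ with $k^2n\le\Delta$. Tile the plane by the $\Lambda/k$-translates of a fundamental parallelogram $Q$ of $\Lambda/k$, with a uniform random shift. The tiles form $k^2$ classes modulo $\Lambda$, and each class receives its own $n$ sub-bands. Independently in each tile, order the BSs at random and deal out the $n$ sub-bands cyclically, starting from a random one. We call this a \emph{pattern plan}.

Let $N$ be Poisson with mean $m$, and let $I$ be independent of $N$ and uniform on $\{0,\dots,n-1\}$. Define
\[ H(m,\beta)=\E\big[\beta^{\lfloor (N+I)/n\rfloor}\big],\qquad H_0(m,\beta)=\frac nm\,\frac{\partial H}{\partial\beta}(m,\beta), \]
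with $H=H_0=1$ when $m=0$. As in \cite{ABG}, let $\rho(S)=S^{2/\alpha}\int_{S^{-2/\alpha}}^\infty(1+u^{s})^{-1}\dd u$, with $\rho(0)=0$.

\begin{theorem}[Pattern plan, edge user]\label{thm:pattern}
The edge coverage probability of a pattern plan is $\bar F_c(T)=(G(0)-G(\TR))/p_{\rm e}$, where
\[
G(S)=\int_{\mathbb R^2}\frac{e^{-\pi r^2(1+\rho(S))-(S+T)\sigma^2r^\alpha}}{|Q|}\int_QH_0(m_0,\beta_0)\prod_{v\in\Lambda\setminus\{0\}}H(m_v,\beta_v)\dd y\dd x .
\]
Here $r=|x|$, $Q_v=\{z\in x-y+v+Q:|z|>r\}$, $m_v=\int_{Q_v}a_S$ and $m_v\beta_v=\int_{Q_v}a_Sa_T$.

If $\Lambda$ is triangular, $k=\lceil\Delta^{1/4}\rceil$, $n=\lfloor\Delta/k^2\rfloor$ and $|Q|=n-n^{2/3}$, then as $\Delta\to\infty$,
\begin{equation}\label{eq:pattern}
\eps_c\le\frac{T}{p_{\rm e}}\big(\zeta_\alpha\E^0W+o(1)\big)\Delta^{-\alpha/2},
\end{equation}
where the $o(1)$ term is uniform in $T$.
\end{theorem}
\begin{IEEEproof}See Appendix A.\end{IEEEproof}

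To recover random reuse, take $k=1$ and $n=\Delta$, and shrink $\Lambda$. We have $H_0\ge e^{-m}$, and $1-H$ lies between $e^{-m}m(1-\beta)/n$ and $m(1-\beta)/n$. The inner integrand therefore tends to $\exp(-\Delta^{-1}\int_{|z|>r}a_S(1-a_T))$, and dominated convergence gives \cite[Theorem 1]{NGGA}.

\subsection{Optimal Plans}
For large $\Delta$, a plan is described by the layout of one sub-band together with the weights of the cells that use it. A \emph{template} is a stationary simple point process of intensity one, with marks $w_x$ whose Palm distribution is that of $W$. It need not be ergodic. Its \emph{energy} is $\E^0[w_0U_0]$. Let $K$ be the infimum of the energy over all templates.

\begin{theorem}[Optimal plan, edge user]\label{thm:limit}
For all $\alpha>2$, $\sigma^2\ge0$ and $T,\TR>0$,
\[ \lim_{\Delta\to\infty}\Delta^{\alpha/2}\eps^*_\Delta=\frac{TK}{p_{\rm e}} . \]
\end{theorem}
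\begin{IEEEproof}See Appendix B.\end{IEEEproof}

The next result evaluates $K$ in terms of one fractional moment of the cell weight,
\[ \|W\|=\big(\E^0W^{1/p}\big)^p . \]

\begin{theorem}[Optimal plan, limiting constant]\label{thm:constant}
We have $\kappa_\alpha\|W\|\le K\le\zeta_\alpha\|W\|$, where $\kappa_\alpha$ may be taken as follows.
\begin{itemize}
\item[(a)] For every $\alpha>2$, $\kappa_\alpha=\pi^s/((s-1)\Gamma(s+1))$.
\item[(b)] For $2<\alpha\le4$, with $\psi(z)=\int_0^\infty(1+t)^{s-1}e^{-tz}\dd t$,
\[
\kappa_\alpha=\frac{(\pi/3)^s}{\Gamma(s)}\Big[\frac3{s-1}-\frac1s+\frac{2+\sqrt3}2\,\psi(3-\sqrt3)+\frac{2-\sqrt3}2\,\psi(3+\sqrt3)\Big].
\]
\item[(c)] There is an absolute constant $\alpha_0$ such that $\kappa_\alpha=\zeta_\alpha$ for all $\alpha\ge\alpha_0$.
\end{itemize}
In particular, for $\alpha\ge\alpha_0$,
\begin{equation}\label{eq:sharp}
\eps^*_\Delta\sim\frac{T\zeta_\alpha}{p_{\rm e}}\Big(\E^0W^{2/(\alpha+2)}\Big)^{(\alpha+2)/2}\Delta^{-\alpha/2}.
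\end{equation}
\end{theorem}
\begin{IEEEproof}See Appendices C and D.\end{IEEEproof}

The upper bound comes from the \emph{sorted hexagonal template}. In it, each sub-band serves cells of a single weight $w$, placed on a triangular lattice whose spacing is proportional to $w^{1/(\alpha+2)}$.

\section{Discussion of the Model}

\subsection{Lower and Upper Bounds for Every Reuse Factor}
In an interference-limited network the order of the optimal outage is known without passing to a limit.

\begin{theorem}[Optimal plan, no noise]\label{thm:finite}
Let $\sigma^2=0$. There is $C=C(\alpha,\TR)$ such that for all $\Delta\ge1$ and $T>0$,
\[
T\Big(1+T^{1/\alpha}+\frac{2\sqrt{\pi\Delta}}{p_{\rm e}\,\kappa_\alpha^{1/\alpha}}\Big)^{-\alpha}\le\eps^*_\Delta\le CT\Delta^{-\alpha/2}.
\]
Hence $\eps_\Delta^*$ is of order $\min\{1,T\Delta^{-\alpha/2}\}$, uniformly in $T$ and $\Delta$.
\end{theorem}
\begin{IEEEproof}See Appendix E.\end{IEEEproof}

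\subsection{No Noise and $\alpha=4$}
Here $\rho(S)=\sqrt S\arctan\sqrt S$. With $q=1/(1+\rho(\TR))$ we have $p_{\rm e}=1-q$ and $\E^0W=2(1-q^3)/\pi^2$. Since $\zeta_4=5.783\ldots$, the pattern plan achieves
\[ 1-\bar F_c(T)\le(1.172+o(1))(1+q+q^2)\,T\Delta^{-2}. \]
In Theorem \ref{thm:constant}(b), $\psi(z)=z^{-1}+z^{-2}$ and $\kappa_4=31\pi^2/54=5.665\ldots$. The two bounds on $K$ thus differ by less than $2.1\%$, or $0.09$ dB. For $\alpha=3$ the corresponding constants are about $8.82$ and $8.89$.

\subsection{Comparison with Random Reuse}
Under random reuse the second nearest BS $z_2$ shares the user's sub-band with probability $1/\Delta$. By \eqref{eq:basic}, $p_{\rm e}\eps_c\ge\E[h(1-a_T(z_2))]/\Delta$. Planning therefore reduces the interference outage of \cite{NGGA} by a factor of order at least $\Delta^{\alpha/2-1}$.

\subsection{Comparison with a Single Hexagonal Pattern}
Classical planning uses one hexagonal pattern for all cells. It corresponds to the triangular lattice with i.i.d. marks, a template of energy $\zeta_\alpha\E^0W$. The weight $W$ is positive but can be arbitrarily small, so it is not constant. Jensen's inequality then gives $K\le\zeta_\alpha\|W\|<\zeta_\alpha\E^0W$. The single pattern is thus strictly suboptimal for every $\alpha>2$.

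\section{Resource Allocation for FFR}
Each cell uses a fraction $1/\Delta$ of the edge spectrum, so a designer wants the smallest $\Delta$ that meets an interference outage target $\eps$. Random reuse requires $\Delta$ of order at least $1/\eps$. By Theorem \ref{thm:limit}, the true requirement is
\[ \Delta\sim\big(TK/(p_{\rm e}\eps)\big)^{2/\alpha},\qquad\eps\to0 . \]
For $\alpha=4$, plans built from the sorted hexagonal template need asymptotically at most $1.1\%$ more sub-bands than the best plan.

\section{Conclusion}
Frequency planning changes the decay of the edge interference outage under Strict FFR from $1/\Delta$ to $\Delta^{-\alpha/2}$. This order is optimal, and the best constant is a weighted Riesz energy. We conjecture that \eqref{eq:sharp} holds for every $\alpha>2$. We have proved it only for $\alpha\ge\alpha_0$, and our compactness argument gives no numerical value for $\alpha_0$. For smaller exponents, including $\alpha=4$, the gap in Theorem \ref{thm:constant} remains. Soft frequency reuse, where powers can be planned along with frequencies, is also left open.

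\appendices

\section{Proof of Theorem 1}
By \eqref{eq:basic}, the formula holds with
\[ G(S)=\E\Big[e^{-(S+T)\sigma^2r^\alpha}\prod_{z\ne x}a_S(z)\prod_{z\sim x}a_T(z)\Big]. \]
Condition on $x$, which has density $e^{-\pi r^2}$, and on its position $y$ within its tile, which is uniform on $Q$. The other BSs form a PPP on $\{|z|>r\}$. Weighting by $\prod a_S(z)$ produces the factor $e^{-\pi r^2\rho(S)}$ and changes their intensity to $a_S$. The sets $Q_v$ then contain independent Poisson numbers $N_v$ of BSs, with means $m_v$ and i.i.d. positions of density $a_S/m_v$. Each co-channel BS in $Q_v$ contributes a factor of mean $\beta_v$.

In a tile with $j$ BSs, the number using a given one of its sub-bands is distributed as $C_j=\lfloor(j+I)/n\rfloor$. This gives the factor $H(m_v,\beta_v)$ for $v\neq0$. The serving tile has $j=N_0+1$ BSs. By exchangeability, the size of the group containing $x$ is the size-biased version of $C_j$. Its factor is therefore
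\[ \E\big[(n/j)\,C_j\beta_0^{C_j-1}\big]=(n/m_0)\,\E\big[C_{N_0}\beta_0^{C_{N_0}-1}\big]=H_0(m_0,\beta_0). \]
This proves the formula.

For \eqref{eq:pattern} we use a lemma that is needed again in Appendix B. Call a quantity \emph{negligible} if it is $O(\Delta^{-j})$ for every $j$.

\begin{lemma}\label{lem:slots}
Suppose that each sub-band has a set of \emph{slots}, which are points at mutual distances at least a constant times $\sqrt\Delta$. Suppose that the BSs of each sub-band are assigned to distinct slots of that sub-band within distance $O(\Delta^{1/4})$, except for unassigned BSs of negligible total intensity. Assume that the whole construction is stationary. Let $J_x$ be the potential of the slot of $x$ among the slots of its sub-band, with $J_x=0$ if $x$ is unassigned. Then, uniformly in $T$,
\[ p_{\rm e}\eps_c/T\le(1+o(1))\,\E^0[WJ_0]+o(\Delta^{-s}). \]
\end{lemma}
\begin{IEEEproof}
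By \eqref{eq:basic},
\begin{equation}\label{eq:linear}
p_{\rm e}\eps_c/T\le\E\Big[h\sum_{z\sim x}(r/|z|)^\alpha\Big].
\end{equation}
Here $h\le1$. The sum over all $z\neq x$ is square integrable, since given $r$ its mean and variance are constant multiples of $r^2$.

Let $\ell=\Delta^{1/4}$. The event that $r>\ell$, or that an unassigned BS lies within $\ell$ of the user, has negligible probability. By Cauchy--Schwarz its contribution is negligible. Off this event, unassigned interferers contribute at most their intensity times $\int\min\{1,(\ell/|z|)^\alpha\}\dd z$, which is also negligible. For an assigned interferer, $|z|$ is at least $1-O(\Delta^{-1/4})$ times the distance between the slots of $x$ and $z$. These interferers contribute at most $(1+o(1))\E[hr^\alpha J_x]=(1+o(1))\E^0[WJ_0]$.
\end{IEEEproof}

For the pattern plan, take the slots of a sub-band to be the centers of the tiles in its class. Leave a BS unassigned if its tile contains more than $n$ BSs. The mean count is $n-n^{2/3}$, so the Chernoff bound shows that these BSs have negligible intensity. Since $J_0\le\zeta_\alpha(k^2|Q|)^{-s}$ and $k^2|Q|\sim\Delta$, Lemma \ref{lem:slots} gives \eqref{eq:pattern}.

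\section{Proof of Theorem 2}
\emph{Truncation.} The triangular lattice with i.i.d. marks shows that $K<\infty$. Let $K_M\le K$ be the infimum of $\E^0[w_0\min\{U_0,M\}]$ over templates. We claim that $K_M\to K$, and that $K$ is approached by templates with bounded potentials.

For $M\geq1$ take a template within $1/M$ of $K_M$, and let $\gamma^2=\PP^0(U_0>M)$. We have $\E^0[w_0;U_0>M]\le(K+1)/M$. Since $w_0$ is positive with a fixed law, $\gamma\to0$ as $M\to\infty$. Form a new process as follows.
\begin{itemize}
\item With probability $1-\gamma$, keep the points with $U_x\le M$ and scale the plane by $\sqrt{1-\gamma}$.
\item With probability $\gamma$, use a stationary triangular lattice of density $\gamma$, with i.i.d. marks distributed as $w_0$ given $U_0>M$.
\end{itemize}
This is a template with bounded potentials. Its energy is at most $(1-\gamma)^{-s}(K_M+1/M)+\zeta_\alpha\gamma^s\E^0W$, which proves both claims.

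\emph{Lower bound.} Fix a plan. For the typical BS define $d$ by $d^{-\alpha}=\sum_{z\sim0}|z|^{-\alpha}$. Every $z\sim0$ has $|z|\ge d$, so $|u-z|\le|z|(1+|u|/d)$. Hence $\sum_{z\sim0}|u-z|^{-\alpha}\ge(d+|u|)^{-\alpha}$. Using $\prod(1+t_i)\ge1+\sum t_i$ in \eqref{eq:basic}, and writing $\tau=1+T^{1/\alpha}$, we get
\begin{equation}\label{eq:converse}
p_{\rm e}\eps_c\ge\E^0\!\int_V\frac{Th(u)\dd u}{T+(1+d/|u|)^\alpha}\ge T\,\E^0\!\int_V\frac{h(u)\dd u}{(\tau+d/|u|)^{\alpha}} .
\end{equation}
Choose a sub-band uniformly at random, mark its BSs with their cell weights, and scale the plane by $\Delta^{-1/2}$. The result is a template in which $(w_0,U_0)$ has the law of $(W,\Delta^sd^{-\alpha})$.

Let $D=\max\{d,\sqrt\Delta\,M^{-1/\alpha}\}$. Then $(\tau+d/|u|)^{-\alpha}\ge|u|^\alpha D^{-\alpha}(1-\alpha\tau|u|/D)$, so
\[ \Delta^sp_{\rm e}\eps_c/T\ge K_M-\alpha\tau M^{1+1/\alpha}\Delta^{-1/2}\,\E[r^{\alpha+1}]. \]
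The right side does not depend on the plan. Let $\Delta\to\infty$ and then $M\to\infty$.

\emph{Upper bound.} Fix a template of energy $\mathcal E$ whose potentials are at most $M$. Its points are $M^{-1/\alpha}$-separated. Given $\delta>0$, choose $\tilde W$ with $\E^0|W-\tilde W|\le\delta$ that takes finitely many values and depends only on the BSs within a fixed distance. Call its values \emph{types}, and let $\pi_j>0$ be their probabilities. Each BS has a type. Give each template point a type drawn independently from the law of $\tilde W$ given $W=w_x$. Let $\bar U(j)\le M$ be the Palm mean of the potential of template points of type $j$. Replacing weights by types and back gives
\begin{equation}\label{eq:types}
\E^0[W\bar U(\tilde W)]\le\mathcal E+2M\delta .
\end{equation}

Give each sub-band its own copy of the typed template, scaled by $L=\sqrt{\Delta/(1+\delta)}$, as its set of slots. The copies are independent of each other and of $\Phi$. Tile the plane by uniformly shifted squares of side $\ell=\lceil\Delta^{1/4}\rceil$. Suppose that a square has, for every type, at least as many slots as BSs. Then assign its BSs to slots of their own type by uniformly random injections, and give each BS the sub-band of its slot. In all other squares the BSs are unassigned and use sub-band $1$.

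For large $\Delta$ each copy has at most one slot in a square. The number of type $j$ slots there is thus binomial with mean $(1+\delta)\pi_j\ell^2$. The number of type $j$ BSs has mean $\pi_j\ell^2$. It is a sum over $\ell^2$ unit squares of finitely dependent, identically distributed variables with all moments finite. For every $i$, both counts have $2i$-th central moment $O(\ell^{2i})$. So a square fails with negligible probability, and the unassigned BSs have negligible intensity.

Now condition on $\Phi$, on the tiling, and on which copies have a slot of which type in a given square. The potential of a type $j$ slot in that square then has mean $L^{-\alpha}\bar U(j)$, by the definition of the Palm distribution and because each copy has at most one slot there. Hence $\E^0[WJ_0]\le L^{-\alpha}\E^0[W\bar U(\tilde W)]$. Lemma \ref{lem:slots} and \eqref{eq:types} give
\[ \limsup_{\Delta\to\infty}\Delta^sp_{\rm e}\eps^*_\Delta/T\le(1+\delta)^s(\mathcal E+2M\delta). \]
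Let $\delta\to0$ and then $\mathcal E\to K$.

\section{Proof of Theorem 3, Parts (a) and (b)}
\emph{Upper bound.} Let $\mu=\E^0W^{1/p}$. Draw $w$ from the law $\mu^{-1}w^{1/p}\,\PP^0(W\in{\rm d}w)$. Take a stationary triangular lattice of density $\mu w^{-1/p}$ with all marks equal to $w$. This is a template, and its energy is $\zeta_\alpha\mu^s\E^0W^{1-s/p}=\zeta_\alpha\|W\|$.

\emph{Reduction of the lower bound.} We will prove that every nonempty periodic configuration $X$, with period cell of area $A$, satisfies
\begin{equation}\label{eq:key}
\sum_xU_x^{-1/s}\le\kappa_\alpha^{-1/s}A .
\end{equation}
Here and below, sums over $x$ run over one period.

Given a template, keep its points in $[0,L]^2$ with $U_x\le M$, and repeat them with period $L+\sqrt L$ in both directions. These points are $M^{-1/\alpha}$-separated, so the other copies add $o(1)$ to each potential, uniformly as $L\to\infty$. Apply \eqref{eq:key}, take expectations, and let $L\to\infty$ and then $M\to\infty$. This gives
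\begin{equation}\label{eq:palm}
\E^0\big[U_0^{-1/s}\big]\le\kappa_\alpha^{-1/s}.
\end{equation}
By H\"older's inequality, $\|W\|\le\E^0[w_0U_0]\,(\E^0U_0^{-1/s})^s$. Hence $K\ge\kappa_\alpha\|W\|$.

\emph{A multiscale linear programming bound.} Let $L_k$ be the Laguerre polynomials, and let $P=\sum_kb_kL_k$ be a polynomial with all $b_k\ge0$. For $a,a'>0$ put $m=(a+a')/2$ and $\theta=\sqrt{aa'}/m\le1$. Define
\[
F_{aa'}(u)=\frac{aa'}m\,f_\theta\Big(\frac{\pi|u|^2}m\Big),\qquad
f_\theta(z)=\int_0^1t^{s-1}e^{-tz}\dd t+e^{-z}\sum_kb_k\theta^kL_k(z).
\]
Averaging squared widths in this way is a device from nonstationary covariance models \cite{PS}. By the Laguerre generating function, $e^{-z}L_k(z)$ with $z=\pi|u|^2/m$ has Fourier transform $me^{-y}y^k/k!$ with $y=\pi m|\xi|^2$. Therefore
\[
\hat F_{aa'}(\xi)=aa'\Big[\int_0^1t^{s-2}e^{-\pi m|\xi|^2/t}\dd t+e^{-\pi m|\xi|^2}\sum_k\frac{b_k}{k!}\big(\pi\sqrt{aa'}\,|\xi|^2\big)^k\Big].
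\]
For each $\xi$ this is a positive mixture of kernels $\phi(a)\phi(a')$, so it is positive semidefinite. Take periodic numbers $a_x>0$. Apply Poisson summation, under the $t$-integral for the first term, and discard the frequencies $\xi\ne0$. This yields
\begin{equation}\label{eq:LP}
\sum_x\sum_{y\in X\setminus\{x\}}F_{a_xa_y}(x-y)\ge\frac{B_1}A\Big(\sum_xa_x\Big)^2-B_2\sum_xa_x,
\end{equation}
where $B_1=1/(s-1)+b_0$ and $B_2=1/s+P(0)$. Suppose that for all $a,a',z>0$,
\begin{equation}\label{eq:minor}
\theta^2\,\frac{z^sf_\theta(z)}{\Gamma(s)}\le\frac{a^p+a'^p}{2m^p}.
\end{equation}
Then the left side of \eqref{eq:LP} is at most $\Gamma(s)\pi^{-s}\sum_xa_x^pU_x$. Given $j>0$, choose $a_x=\nu U_x^{-1/s}$ with $\nu$ such that $\sum_xa_x=jA$. Since $a_x^pU_x=\nu^sa_x$, we get $\Gamma(s)\pi^{-s}\nu^s\ge jB_1-B_2$. When the right side is positive, this is \eqref{eq:key} with
\begin{equation}\label{eq:kappa}
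\kappa_\alpha=(\pi/j)^s(jB_1-B_2)/\Gamma(s).
\end{equation}

\emph{Part (a).} Take $P=0$ and $j=1$. The left side of \eqref{eq:minor} is at most $1$, and the right side is at least $1$.

\emph{Part (b).} Let $1<s\le2$ and $z_\pm=3\pm\sqrt3$. Let $P$ be the cubic that matches $\psi$ and $\psi'$ at $z_\pm$. Since $\psi$ is completely monotone, the interpolation remainder formula gives $P\le\psi$ on $(0,\infty)$. Thus $f_1(z)\le\Gamma(s)z^{-s}$. Complete monotonicity also shows that the Newton form of $P$ is a nonnegative combination of $1=L_0$ and
\begin{align*}
z_+-z&=(z_+-1)L_0+L_1,\\
(z_+-z)(z_--z)&=2(L_0+L_1+L_2),\\
(z_+-z)^2(z_--z)&=2z_+(L_0+L_1)+(2z_+-6)L_2+6L_3 .
\end{align*}
So $b_k\ge0$. The same argument applies to the completely monotone function $z^{-1}+z^{-2}-\psi(z)$, so each $b_k$ is at most its value for $s=2$. For $s=2$,
\[
P(z)=\frac{14}3-\frac{11}3z+\frac{35}{36}z^2-\frac{z^3}{12}=\frac{1+z-(1+3z)(1-z+z^2/6)^2}{z^2}.
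\]
Therefore $\sum_kkb_k=-P'(0)\le11/3$ for all $1<s\le2$.

We use the classical bound $|L_k(z)|\le e^{z/2}$ for $z\geq0$ \cite[(7.21.3)]{Szego}, together with $1-\theta^k\le k(1-\theta)$. They give $f_\theta(z)\le f_1(z)+\frac{11}3(1-\theta)e^{-z/2}$. Put $R=s^2+s+2$. Then
\[
\frac{z^sf_\theta(z)}{\Gamma(s)}\le1+\frac{11(2s/e)^s}{3\Gamma(s)}(1-\theta)\le1+R(1-\theta).
\]
For the last step, note that $11(2s/e)^s/(3\Gamma(s)R)$ equals $22/(3e^2)<1$ at $s=2$. It increases on $[1,2]$, because $\Gamma'(s)/\Gamma(s)<\ln s-1/(2s)$ makes its logarithmic derivative satisfy
\[ \ln(2s)-\Gamma'(s)/\Gamma(s)-(2s+1)/R\ge\ln2+\tfrac14-\tfrac34>0 . \]

Next let $t=\sqrt{1-\theta^2}$. The right side of \eqref{eq:minor} is $((1+t)^p+(1-t)^p)/2$. By the AM--GM inequality and $2<p\le3$, this function has second derivative at least $s(s+1)\theta$ on $[0,t]$. Its value is thus at least
\[ 1+s(s+1)\theta t^2/2\ge\theta^2+R\theta t^2/2\ge\theta^2\big(1+R(1-\theta)\big). \]
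This proves \eqref{eq:minor}. Finally $b_0=\int_0^\infty P(z)e^{-z}\dd z$, and checking on $1,z,z^2,z^3$ shows that
\[ 3b_0-P(0)=\frac{2+\sqrt3}2P(z_-)+\frac{2-\sqrt3}2P(z_+). \]
Taking $j=3$ in \eqref{eq:kappa} gives (b).

\section{Proof of Theorem 3, Part (c)}
Identify the plane with $\mathbb C$, and let $\omega=e^{i\pi/3}$. Put
\[ Z=\sum_{v\in\mathbb Z[\omega]\setminus\{0\}}|v|^{-\alpha}=(2/\sqrt3)^s\zeta_\alpha,\qquad d_x=(Z/U_x)^{1/\alpha}. \]
Then \eqref{eq:key} with $\kappa_\alpha=\zeta_\alpha$ says that $\mathcal D:=A-\frac{\sqrt3}2\sum_xd_x^2\ge0$. Throughout, $\alpha$ is large, and $C$ and all implied constants are absolute. Since $Z\to6$,
\begin{equation}\label{eq:sep}
\sum_{y\ne x}\Big(\frac{d_x}{|x-y|}\Big)^\alpha=Z,\qquad|x-y|\ge(1-C/\alpha)\max\{d_x,d_y\}.
\end{equation}

Let $D_x$ be the closed disc of radius $d_x/\sqrt3$ about $x$. Call distinct points \emph{neighbors} if their discs meet. By \eqref{eq:sep}, neighbors satisfy $d_y\ge0.7d_x$, each point has $O(1)$ neighbors, and no disc contains another center. The common chord of $D_x$ and $D_y$ cuts from $D_x$ a cap $C_{xy}$ of half-angle $\varphi_{xy}<\pi/2$. Its area is $d_x^2\gamma(\varphi_{xy})/3$, where $\gamma(\varphi)=\varphi-\sin\varphi\cos\varphi$. The discs with their caps removed have disjoint interiors. Hence
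\[ \mathcal D\ge\sum_xe_x,\qquad e_x=\Big(\frac\pi3-\frac{\sqrt3}2\Big)d_x^2-\sum_y|C_{xy}|, \]
where sums over $y$ now run over the neighbors of $x$.

\emph{Step 1: Irregular points have surplus area.} Fix a small $\eta>0$. Call $x$ \emph{regular} if it has exactly six neighbors $y_0,\dots,y_5$ and, for some angle $\vartheta$,
\[ |y_k-x-d_xe^{i\vartheta}\omega^k|\le\eta d_x,\qquad|d_{y_k}-d_x|\le\eta d_x\qquad(0\le k\le5). \]
We claim that there is $c_\eta>0$ such that $e_x\ge c_\eta d_x^2$ at every irregular point once $\alpha$ is large.

Otherwise, take irregular points with $\alpha\to\infty$ and $e_x\le o(1)d_x^2$, normalized to $x=0$ and $d_x=1$. Along a subsequence, the number of neighbors is constant, and their positions and radii converge. In the limit $e_x\le0$, and $|y-y'|\ge\max\{d_y,d_{y'}\}$ for every pair among $x$ and these neighbors.

In this limit, any $u\in D_y\cap D_{y'}$ is within $|y-y'|/\sqrt3$ of both centers. So the angle $yuy'$ is at least $2\pi/3$. Equality requires $d_y=d_{y'}=|y-y'|$, with $u$ on both circles. Consequently no point lies in four discs. A point in three discs lies on all three circles, and their centers form an equilateral triangle whose side is their common value of $d$.

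It follows that the arcs $\partial D_x\cap D_y$ have disjoint interiors, so $\sum_y\varphi_{xy}\le\pi$. The law of sines, applied at an end of an arc, gives $\sin\varphi_{xy}\le\frac1{\sqrt3}\cdot\frac{\sqrt3}2$. Thus $\varphi_{xy}\le\pi/6$. Since $\gamma(\varphi)/\varphi$ is strictly increasing on $(0,\pi/6]$,
\[ \sum_y\gamma(\varphi_{xy})\le6\gamma(\pi/6)=\pi-3\sqrt3/2, \]
which says that $e_x\ge0$. Equality must hold. So six arcs of half-angle $\pi/6$ cover $\partial D_x$, and any other arc is a single point. The ends of the six arcs lie in three discs, so these six neighbors form a regular hexagon of side $1$ and have $d_y=1$. A seventh neighbor would touch $\partial D_x$ at a point of three discs. That point would be an end of one of the six arcs and so would lie in four discs, which is impossible. The points in the subsequence are therefore eventually regular, a contradiction.

\emph{Step 2: Expansion at regular points.} For neighbors put $\chi_{xy}=|x-y|^2/d_x^2-1$. If $x$ is regular, then $\chi_{xy},\chi_{yx}\in[-C/\alpha,5\eta]$. Near equal arguments, the cap area is a smooth function of $(d_x^2,d_y^2,|x-y|^2)$, homogeneous of degree one. The chord is at distance $(|x-y|^2+(d_x^2-d_y^2)/3)/(2|x-y|)$ from $x$. Taylor expansion gives
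\[
|C_{xy}|=\frac{\pi d_x^2}{18}-\frac{|x-y|^2}{4\sqrt3}-\frac{d_x^2-d_y^2}{6\sqrt3}+O\big(d_x^2\chi_{xy}^2+d_y^2\chi_{yx}^2\big).
\]
Hence, for regular $x$,
\begin{equation}\label{eq:reg}
e_x\ge\sum_y\Big[d_x^2\Big(\frac{\chi_{xy}}{12\sqrt3}-C\chi_{xy}^2\Big)+d_y^2\Big(\frac{\chi_{yx}}{6\sqrt3}-C\chi_{yx}^2\Big)\Big].
\end{equation}
For small $\eta$, each expression in parentheses is at least $-O(1/\alpha)$.

Call $x$ \emph{good} if it and all its neighbors are regular, and \emph{bad} otherwise. Set
\[
E_1=\sum_{x\text{ good}}d_x^2\sum_y\chi_{xy},\qquad E_2=\sum_{x\text{ good}}d_x^2\sum_y\chi_{xy}^2,\qquad B=\sum_{x\text{ bad}}d_x^2 .
\]
Note that $B$ is at most $C$ times the sum of $d_x^2$ over irregular points. Sum \eqref{eq:reg} over regular $x$, collect the terms according to their factor $d^2$, and use Step 1. For some $c'_\eta>0$ and all large $\alpha$,
\begin{equation}\label{eq:area}
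\mathcal D\ge c'_\eta B+\frac{E_1}{4\sqrt3}-CE_2 .
\end{equation}

\emph{Step 3: Distant points.} Let $t_x$ be the contribution of non-neighbors to the sum in \eqref{eq:sep}. We show that, as $\alpha\to\infty$ and uniformly in $X$,
\begin{equation}\label{eq:tail}
\sum_{x\text{ good}}d_x^2(t_x-Z+6)\ge-s(Z/6-1)E_1-o(1)(E_2+B).
\end{equation}

Put $\delta_x=\max_y|\chi_{xy}|$ for good $x$, and $\delta_x=1$ for bad $x$. Then $\Sigma:=\sum_xd_x^2\delta_x^2\le E_2+B$. Let $\delta_{x,n}$ be the maximum of $\delta$ within $n+1$ steps of $x$ in the neighbor graph. Call $x$ \emph{$n$-flat} if $\delta_{x,n}\le c_0n^{-2}$, where $c_0$ is a small absolute constant.

Assign to each $x$, periodically, a point $x'$ nearest in the graph subject to $\delta_{x'}\ge\min\{\delta_{x,n},c_0n^{-2}\}$. Along a shortest path to $x'$, the value of $d$ changes by a factor $1+O(n^{-2})$ at each step but the last. So $d_x\asymp d_{x'}$ and $|x-x'|=O(nd_{x'})$. By \eqref{eq:sep}, each $x'$ is used $O(n^2)$ times. Thus $\sum_xd_x^2\min\{\delta_{x,n},c_0n^{-2}\}^2=O(n^2\Sigma)$, and
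\begin{equation}\label{eq:count}
\sum_{x\ n\text{-flat}}d_x^2\delta_{x,n}^2+\sum_{x\text{ not }n\text{-flat}}d_x^2=O(n^6\Sigma).
\end{equation}

We regard a directed edge $f=(x,y)$ of the neighbor graph also as the complex number $y-x$. Let $\mathsf J$ reverse an edge. Let $\mathsf R$ turn an edge to the next neighbor counterclockwise if it starts at a regular point, and fix it otherwise. Both maps permute the directed edges and commute with the periods.

The elements of $\mathbb Z[\omega]$ of modulus greater than one are uniquely of the form $\omega^kv$, with $0\le k\le5$ and
\[ v=a+b\omega,\qquad a\ge1,\quad b\ge0,\quad n:=a+b\ge2 . \]
For such $v$ and an edge $f$ starting at $x$, define a path by $f_1=f$ and $f_{j+1}=\mathsf R^3\mathsf Jf_j$, except that $f_{a+1}=\mathsf R^4\mathsf Jf_a$. Let $y_v(f)$ be the end of $f_n$. In a perfect lattice this point is $x+vf$.

Suppose that $x$ is $n$-flat. Each application of $\mathsf R$ to an edge $g$ in this construction sweeps a nearly equilateral triangle with sides $g$, $\mathsf Rg$ and $\mathsf R^{-1}\mathsf Jg$. Its squared sides agree up to factors $1+O(\delta_{x,n})$, and they equal $d_x^2(1+O(n\delta_{x,n}))$. The quotient $\mathsf Rg/g$ is a fixed smooth function of these squared sides. It is homogeneous of degree zero and equals $\omega$ when they are equal. Each $f_j/f$ is, up to sign, a product of at most $4n$ such quotients. This has two consequences.

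First, $(y_v(\mathsf R^kf)-x)/f=\omega^kv+O(c_0)$. So for small $c_0$ the points $y_v(f)$ are distinct non-neighbors of $x$, different from $x$, as $f$ ranges over the six edges from $x$ and $v$ ranges over those vectors for which $x$ is $n$-flat.

Second, $|y_v(f)-x|^2/|v|^2$ is a function of $O(n)$ squared lengths $|\mathsf w_jf|^2$. Here each $\mathsf w_j$ is a word in $\mathsf R^{\pm1}$ and $\mathsf J$ that depends only on $v$ and has at most $n$ letters $\mathsf J$. We list the three arguments of each quotient as separate variables. The function is homogeneous of degree one and equals $1$ at $(1,\dots,1)$. Its first and second partial derivatives are $O(n^2)$ when all arguments are $1+O(c_0/n)$. By Taylor's formula and Euler's identity,
\begin{equation}\label{eq:taylor}
\frac{|y_v(f)-x|^2}{|v|^2}=\sum_j\lambda_j|\mathsf w_jf|^2+O\big(n^6d_x^2\delta_{x,n}^2\big),
\end{equation}
where the $\lambda_j=O(n^2)$ depend only on $v$ and sum to $1$.

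Let $\mathcal F$ be the set of edges, modulo periods, that start at $n$-flat points. An edge of $\mathsf w_j\mathcal F\setminus\mathcal F$ starts at a point that is not $n$-flat. For $g\in\mathcal F\setminus\mathsf w_j\mathcal F$, the edge $\mathsf w_j^{-1}g$ starts at such a point, and its length is comparable to $|g|$ because $g\in\mathcal F$. By \eqref{eq:count}, the sums of $|\mathsf w_jf|^2$ and of $|f|^2$ over $\mathcal F$ therefore differ by $O(n^6\Sigma)$. Also $\sum_{f\in\mathcal F}(|f|^2-d_x^2)=E_1+O(n^6\Sigma)$, where $x$ is the start of $f$. Summing \eqref{eq:taylor} gives
\[ \sum_{f\in\mathcal F}\Big(\frac{|y_v(f)-x|^2}{|v|^2}-d_x^2\Big)=E_1+O(n^{12}\Sigma). \]

Now keep only the points $y_v(f)$ in $t_x$. By convexity,
\[ d_x^2\Big(\frac{d_x}{|y_v(f)-x|}\Big)^\alpha\ge|v|^{-\alpha}\Big[d_x^2-s\Big(\frac{|y_v(f)-x|^2}{|v|^2}-d_x^2\Big)\Big]. \]
Use $Z-6=6\sum_v|v|^{-\alpha}$, and apply \eqref{eq:count} to the good points that are not $n$-flat. The left side of \eqref{eq:tail} is then at least $-s\sum_v|v|^{-\alpha}(E_1+Cn^{12}\Sigma)$. Since $n\le2|v|$ and $|v|\ge\sqrt3$, we have $s\sum_vn^{12}|v|^{-\alpha}\to0$. This proves \eqref{eq:tail}.

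\emph{Step 4: Completion.} The function $((1+\chi)^{-s}-1+s\chi)/\chi^2$ is decreasing on $(-1,\infty)$, because $(1+\chi)^{-s}$ has a decreasing second derivative. At $\chi=5\eta$ it is at least $s/(10\eta)$ for large $s$. For good $x$ we have $t_x=Z-\sum_y(1+\chi_{xy})^{-s}$, so
\[ \sum_{x\text{ good}}d_x^2(t_x-Z+6)\le sE_1-\frac{sE_2}{10\eta}. \]
Together with \eqref{eq:tail}, this gives $E_1\ge E_2/(20\eta)-o(1)B$ for large $\alpha$. Substitute into \eqref{eq:area}. Choosing first $\eta$ small and then $\alpha$ large gives $\mathcal D\ge0$.

\section{Proof of Theorem 4}
Let $\sigma^2=0$, so that $h$ and $W$ do not depend on $T$. The upper bound follows from \eqref{eq:pattern} for large $\Delta$, and from \eqref{eq:linear} for the finitely many other values.

For the lower bound, $h(u)\mathbf 1_V(u)\dd u\dd\PP^0/p_{\rm e}$ is a probability measure. Jensen's inequality in \eqref{eq:converse}, together with $h\le1$, gives
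\[ \eps_c\ge T\Big(\tau+\frac1{p_{\rm e}}\,\E^0\Big[d\int_V\frac{{\rm d}u}{|u|}\Big]\Big)^{-\alpha}. \]
Comparison with a centered disc of the same area gives $\int_V|u|^{-1}\dd u\le2\sqrt{\pi|V|}$. Applying \eqref{eq:palm} to the template obtained from the plan in Appendix B gives $\E^0d^2\le\Delta\kappa_\alpha^{-1/s}$. Since $\E^0|V|=1$, the Cauchy--Schwarz inequality bounds the expectation above by $2\sqrt{\pi\Delta}\,\kappa_\alpha^{-1/\alpha}$, as required.

\begin{thebibliography}{99}
\bibitem{ABG} J. G. Andrews, F. Baccelli, and R. K. Ganti, ``A tractable approach to coverage and rate in cellular networks,'' arXiv:1009.0516, 2010.
\bibitem{NGGA} T. D. Novlan, R. K. Ganti, A. Ghosh, and J. G. Andrews, ``Analytical evaluation of fractional frequency reuse for OFDMA cellular networks,'' arXiv:1101.5130, 2011.
\bibitem{NGGA2} T. D. Novlan, R. K. Ganti, A. Ghosh, and J. G. Andrews, ``Analytical evaluation of fractional frequency reuse for heterogeneous cellular networks,'' arXiv:1112.0674, 2011.
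\bibitem{ZH} X. Zhang and M. Haenggi, ``A stochastic geometry analysis of inter-cell interference coordination and intra-cell diversity,'' arXiv:1403.0012, 2014.
\bibitem{ESAW} H. ElSawy, A. Sultan-Salem, M.-S. Alouini, and M. Z. Win, ``Modeling and analysis of cellular networks using stochastic geometry: A tutorial,'' arXiv:1604.03689, 2016.
\bibitem{AH} A. Al-Hourani and M. Haenggi, ``Performance of next-generation cellular networks guarded with frequency reuse distance,'' \emph{IEEE Trans. Commun.}, 2019.
\bibitem{PLH} J. Park, N. Lee, and R. W. Heath Jr., ``Cooperative base station coloring for pair-wise multi-cell coordination,'' arXiv:1503.01102, 2015.
\bibitem{BT} B. Babadi and V. Tarokh, ``A distributed dynamic frequency allocation algorithm,'' arXiv:0711.3247, 2007.
\bibitem{CK} H. Cohn and A. Kumar, ``Universally optimal distribution of points on spheres,'' \emph{J. Amer. Math. Soc.}, vol. 20, 2007.
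\bibitem{HMS} D. P. Hardin, T. J. Michaels, and E. B. Saff, ``Asymptotic linear programming lower bounds for the energy of minimizing Riesz and Gauss configurations,'' arXiv:1804.05237, 2018.
\bibitem{OAI} OpenAI, ``Universal optimality of the triangular lattice,'' preprint, github.com/openai/math, Sept. 2026.
\bibitem{FT} L. Fejes T\'oth, ``Minkowskian distribution of discs,'' \emph{Proc. Amer. Math. Soc.}, vol. 16, 1965.
\bibitem{PW} R. Pinchasi and G. Wolansky, ``A generalization of Thue's theorem to packings of non-equal discs, and an application to a discrete approximation of entropy,'' arXiv:1410.3240, 2014.
\bibitem{Theil} F. Theil, ``A proof of crystallization in two dimensions,'' \emph{Commun. Math. Phys.}, vol. 262, 2006.
\bibitem{PS} C. J. Paciorek and M. J. Schervish, ``Spatial modelling using a new class of nonstationary covariance functions,'' \emph{Environmetrics}, vol. 17, 2006.
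\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed. Amer. Math. Soc., 1975.
\end{thebibliography}

\end{document}
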